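\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Xe}{X^{\mathrm{ell}}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator{\TC}{{\sf TC}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Topological complexity of Klein bottles and $3$-manifolds]{Topological complexity of higher Klein bottles and of closed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-dimensional Klein bottle has normalized topological complexity $2n$ for every $n\geq 2$, and we determine the topological complexity of every closed $3$-manifold, orientable or not. This extends the theorem of Cohen and Vandembroucq which completed the corresponding calculation for closed surfaces.
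\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity \cite{Far} counts the continuous rules needed to plan motions in a space. In the normalization used here, $\TC(M)\leq d$ means that $M\times M$ is a union of $d+1$ open sets over each of which the endpoint fibration $M^I\to M\times M$ has a section. A closed connected $n$-manifold satisfies
\[
\cat(M)\leq \TC(M)\leq 2\cat(M)\leq 2n .
\]

All values are known for closed surfaces. The last cases were settled by Cohen and Vandembroucq \cite{CV}, who proved that the non-orientable surface $N_g$ has $\TC(N_g)=4$ for all $g\geq 2$, after Dranishnikov \cite{Dr1,Dr2} had treated $g\geq4$. A shorter proof for the Klein bottle appears in \cite{IST}. We take up two continuations of this work.

The first concerns Davis's $n$-dimensional Klein bottle $K_n$, the mapping torus of the inversion of $T^{n-1}$. For $n\geq 3$, mod $2$ zero-divisors give only $\TC(K_n)\geq n+2$ \cite{Davis}. The geodesic complexity of $K_n$ is $2n$ \cite{DR}.

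\begin{thm}\label{thm:K}
For every $n\geq 2$, $\TC(K_n)=2n$.
\end{thm}

For $n\geq3$, this contradicts an upper bound stated in \cite[Theorem 3.1]{DS}; see Remark~\ref{rem:DS}.

The second is the case of dimension three. Exact values were known for some families, including lens spaces \cite{FG}, connected sums of copies of $\R P^3$ \cite{CV2}, hyperbolic manifolds \cite{Dr3}, circle bundles over hyperbolic surfaces \cite{Neo}, and the space forms $S^3/Q_{8k}$ \cite{IM,Minowa}. Estimates for other manifolds, in particular Seifert manifolds, are in \cite{Mescher,DST}.

To state the general answer, let $S^2\tw S^1$ be the non-orientable $S^2$-bundle over $S^1$. Let $B_1,B_2,B_3,B_4$ be the non-orientable flat $3$-manifolds, with first homology groups $\Z^2\oplus\Z_2$, $\Z^2$, $\Z\oplus\Z_2^2$ and $\Z\oplus\Z_4$. Call an effective circle action without fixed points \emph{admissible} if, for each prime $p$, the fixed set of $\Z_p\subset S^1$ is connected or empty. Define the \emph{order} of an irreducible $3$-manifold to be the order of its fundamental group if this is finite, $2$ for $\R P^2\times S^1$, and $0$ otherwise.

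\begin{thm}\label{thm:3}
Let $M$ be a closed connected $3$-manifold.
\begin{enumerate}[\rm(1)]
\item The manifolds with $\TC(M)\leq 4$ are the following.
\[
\begin{array}{c|l}
\TC(M)& M\\ \hline
1& S^3\\
2& S^2\tw S^1\\
3& \R P^3,\quad S^2\times S^1,\quad T^3\\
4& \R P^2\times S^1,\quad B_2,\quad \text{connected sums of two or more $S^2$-bundles over $S^1$}
\end{array}
\]
\item If $M$ is not in this table, then $\TC(M)=5$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\pi_1(M)$ is finite and $H_1(M;\Z)$ is cyclic;
\item $M$ is aspherical, and either has an admissible circle action or is $B_4$;
\item $M$ is not prime, its prime summands have $\TC\leq5$, and no prime number divides the orders of two of its irreducible summands.
\end{enumerate}
\item In all other cases, $\TC(M)=6$.
\end{enumerate}
\end{thm}

For instance, the Poincar\'e sphere and the Heisenberg manifolds have $\TC=5$. An orientable aspherical Seifert manifold with orientable base, other than $T^3$, has $\TC=5$ if its multiplicities are pairwise coprime, and $\TC=6$ if not. Every aspherical $3$-manifold with centerless fundamental group has $\TC=6$, which answers a question of Neofytidis \cite[Question 5.5(a)]{Neo} in dimension three.

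Our proofs use the action of $G\times G$ on the infinite join of $G=\pi_1(M)$. This is the classifying space introduced into the subject by Farber, Grant, Lupton and Oprea \cite{FGLO}; see also \cite{BCE}. The role of centralizers was discovered by Farber and Mescher \cite{FM}, and division by the diagonal copy of the center is due to Grant \cite{Grant}. The key observation here is that the classes vanishing on the singular set of the action form an ideal, and that a class of degree $k$ in this ideal which survives to $M\times M$ forces $\TC(M)\geq k$. It thus suffices to find one suitable class of low degree and to complete it by Poincar\'e duality. Theorem~\ref{thm:3} also relies on geometrization, for which we refer to \cite{AFW,Scott}.

\section{Preliminaries}

\subsection{Some notations}
Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq2$, with universal cover $\tM$ and fundamental group $G$, and $\Gamma=G\times G$. We write $C(\cdot)$ and $N_G(\cdot)$ for centralizers and normalizers in $G$, and $\Delta H\subset\Gamma$ for the diagonal copy of $H\subset G$. The orientation characters of $M$ and $M\times M$ are both denoted by $w$, and $A^w$ is the abelian group $A$ twisted by $w$. For a class $x$ with constant coefficients, $\bar x=x\times1-1\times x$.

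If a group $Q$ acts on $Y$, then $H^*_Q(Y;L)$ is Borel cohomology. A class in $H^*(Q;L)$ \emph{vanishes on} $Y$ if its image in $H^*_Q(Y;L)$ is zero. This property is preserved by coefficient homomorphisms and by multiplication with arbitrary classes. Suppose a $Q$-complex is the union of two invariant subsets, each of them open or a subcomplex. If $u$ vanishes on the first and $u'$ on the second, then $uu'$ vanishes on the whole complex.

We use Poincar\'e duality in the following form. If $\Bbbk$ is a field, $L$ is a $\Bbbk G$-module and $0\neq u\in H^j(M;L)$, then $uy\neq0$ in $H^n(M;\Bbbk^w)$ for some $y\in H^{n-j}(M;\Hom(L,\Bbbk^w))$.

\subsection{The join and the canonical TC class}
Let $X=G*G*\cdots$, and let $X_d$ be the join of the first $d+1$ copies of $G$. Vertices are labelled by elements of $G$, and $\Gamma$ acts on labels by $(a,b)g=agb^{-1}$. For a simplex $\sigma$ with labels $g_0,\dots,g_k$, put $D_\sigma=\langle g_ig_j^{-1}\rangle\subset G$. The labels lie in the coset $D_\sigma g_0$, and the stabilizer of $\sigma$ is
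\begin{equation}\label{eq:stab}
\Gamma_\sigma=\{(a,g_0^{-1}ag_0)\mid a\in C(D_\sigma)\}.
\end{equation}
For $\emptyset\neq A\subset G$, the simplices with labels in $A$ form a contractible subcomplex $X(A)$. For a subgroup $H$, put $X[H]=\bigcup_gX(Hg)$; this consists of the $\sigma$ with $D_\sigma\subset H$. If $\chi\in H^1(G;\F_2)$, then $\bar\chi$ vanishes on $X[\ker\chi]$.

Suppose that $\TC(M)\leq d$. The $i$-th local section lifts to a family of paths in $\tM$ from $x$ to $g_iy$, where $g_i$ is a locally constant function of $(x,y)$. A partition of unity then gives a $\Gamma$-map
\begin{equation}\label{eq:f}
f\colon\tM\times\tM\longrightarrow X_d .
\end{equation}
On the open set where the barycentric coordinate of a vertex labelled $g$ is positive, the maps $(x,y)\mapsto x$ and $(x,y)\mapsto gy$ are homotopic.

Call a subgroup of $\Gamma$ \emph{diagonal} if it is conjugate into $\Delta G$. Such a subgroup has contractible fixed set in $X$. Hence every complex with diagonal isotropy groups maps equivariantly to $X$, uniquely up to homotopy. Put
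\[
\HH_k(G)=H_k(C_*(X)\otimes_\Gamma\Z^w).
\]
The map $E\Gamma\to X$ induces $\theta\colon H_k(\Gamma;\Z^w)\to\HH_k(G)$, which is natural for homomorphisms compatible with $w$. If $G$ is abelian, then $\HH_k(G)=H_k(G;\Z^w)$. We write $\theta(M)\in\HH_{2n}(G)$ for the image of $[M\times M]$.

Costa and Farber \cite[Theorem 7]{CF} proved that $\TC(M)=2n$ if and only if $\mathfrak v^{2n}\neq0$. Here $\mathfrak v\in H^1(M\times M;I)$ is the class of $(a,b)\mapsto ab^{-1}-1$, and $I\subset\Z G$ is the augmentation ideal. For abelian $G$, the next reformulation is in \cite{CV3}.

\begin{lem}\label{lem:theta}
We have $\TC(M)=2n$ if and only if $\theta(M)\neq0$. In this case, some class in $H^{2n}(\Gamma;(\Q/\Z)^w)$ vanishes on $X_{2n-1}$ and is nonzero on $M\times M$.
\end{lem}

\begin{proof}
If $\theta(M)\neq0$, some cocycle in $\Hom_\Gamma(C_{2n}(X),(\Q/\Z)^w)$ is nonzero on it. This gives the required class, and rules out \eqref{eq:f} with $d=2n-1$. Conversely, $\mathfrak v^{2n}$ is induced, up to sign, by the equivariant cocycle
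\[
(g_0,\dots,g_{2n})\longmapsto(g_1-g_0)\otimes\cdots\otimes(g_{2n}-g_{2n-1})
\]
on $X$. So $\theta(M)=0$ implies $\mathfrak v^{2n}\cap[M\times M]=0$, and then $\mathfrak v^{2n}=0$.
\end{proof}

Our other source of upper bounds is standard; compare \cite{Grant,CG}.

\begin{lem}\label{lem:upper}
Let a compact Lie group $\mathcal K$ act smoothly on $M$. Suppose that any two points are joined by a path which is fixed pointwise by the intersection of their stabilizers. Then $\TC(M)\leq\dim (M\times M)/\mathcal K$.
\end{lem}

\begin{proof}
The translates of such a path give a section over an orbit in $M\times M$. It extends to an invariant tubular neighborhood by homotopy lifting. If the orbit space has dimension $d$, its resulting cover has a refinement made of $d+1$ families of pairwise disjoint open sets.
\end{proof}

\subsection{Singular simplices}
Fix a central subgroup $Z\subset G$ and a subgroup $\Gamma'\subset\Gamma$ containing $\Delta Z$. Then $Q=\Gamma'/\Delta Z$ acts on $X$. A simplex is \emph{singular} if its stabilizer in $Q$ is nontrivial, and $\Sigma$ denotes the subcomplex of singular simplices. Unless we say otherwise, $\Gamma'=\Gamma$. In that case, by \eqref{eq:stab}, $\sigma$ is singular if and only if $D_\sigma$ centralizes an element of $G\setminus Z$.

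\begin{lem}\label{lem:lower}
Let $Y'\subset Y$ be $Q$-subcomplexes of $X$ such that the simplices of $Y$ outside $Y'$ are nonsingular and have dimension less than $k$. If $\xi\in H^k(Q;L)$ vanishes on $Y'$, then it vanishes on $Y$. In particular, if $\xi$ vanishes on $\Sigma\cap X_{k-1}$ and is nonzero on $(\tM\times\tM)/\Gamma'$, then $\TC(M)\geq k$.
\end{lem}

\begin{proof}
The pair $(Y,Y')$ is relatively free of dimension less than $k$, so $H^k_Q(Y,Y';L)=0$. If $\TC(M)<k$, then \eqref{eq:f} factors the map $(\tM\times\tM)/\Gamma'\to BQ$ through $X_{k-1}\times_QEQ$.
\end{proof}

We give two ways of showing that a class vanishes on $\Sigma$. A \emph{partition} is a nonempty conjugation-invariant family $\PP$ of subgroups of $G$ containing $Z$, such that distinct members intersect in $Z$ and the centralizer of each element of $G\setminus Z$ lies in a member. Then $\Sigma$ lies in $\Sigma_\PP=\bigcup_{H\in\PP}X[H]$. Put
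\[
Q_0=\{(a,b)\mid aZ=bZ\}/\Delta Z,\qquad Q_H=\{(a,b)\in N_G(H)^2\mid aH=bH\}/\Delta Z .
\]

\begin{lem}\label{lem:graph}
If $H^k(Q_0;L)$, $H^k(Q_H;L)$ and $H^{k-1}(Q_0\cap Q_H;L)$ are zero for all $H\in\PP$, then $H^k_Q(\Sigma_\PP;L)=0$.
\end{lem}

\begin{proof}
Two of the contractible complexes $X(Hg)$ are disjoint or meet in some $X(Zg')$. So $\Sigma_\PP$ has the Borel cohomology of the graph whose vertices are the cosets $Zg$ and $Hg$, and whose edges are the inclusions $Zg\subset Hg$. The stabilizers are conjugate to the groups listed.
\end{proof}

Next, let $P$ be a tree on which $G/Z$ acts, or a Euclidean or hyperbolic plane on which it acts properly by isometries. Call $\sigma$ \emph{elliptic} if $D_\sigma$ fixes a point of $P$. The elliptic simplices form a subcomplex $\Xe$. Put $U=\Sigma\setminus\Xe$. Choose $q,q'\in P$ in different orbits, and put $o=(q,q')$ and $O=Gq\times Gq'$. We consider a \emph{local class}
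\[
\xi_0\in H^k_Q(P^2,P^2\setminus O;L)\cong H^k_{Q_o}(P^2,P^2\setminus o;L),
\]
and its image $\xi\in H^k_Q(P^2;L)=H^k(Q;L)$.

\begin{lem}\label{lem:local}
Suppose that, whenever $\Lambda\subset Q$ is the stabilizer of a component of $U$, the class $\xi_0$ restricts to zero in $H^k_{\Lambda\cap Q_o}(P^2,P^2\setminus o;L)$. Then $\xi$ vanishes on $\Xe\cup\Sigma$.
\end{lem}

\begin{proof}
For an elliptic simplex $\sigma$ with a label $g$, put $R_\sigma=\{(x,g^{-1}x)\mid x\in P^{D_\sigma}\}$. This set is contractible, misses $O$, and does not depend on $g$. It depends equivariantly on $\sigma$, and $R_\tau\subset R_\sigma$ if $\sigma\subset\tau$.

Put $Y=(\Xe\cup\Sigma)\times EQ$. By induction on cells, there is a $Q$-map $\psi\colon Y\to P^2$ which carries $s\times EQ$ into $R_{\sigma_0}$ for each simplex $s=(\sigma_0\subset\dots\subset\sigma_m)$ of the barycentric subdivision of $\Xe$. The open sets $W=\psi^{-1}(P^2\setminus O)$ and $U\times EQ$ cover $Y$. By excision, $\psi^*\xi_0\in H^k_Q(Y,W;L)$ is determined by its restrictions to the components of $U\times EQ$. On a component with stabilizer $\Lambda$, it is pulled back from $H^k_\Lambda(P^2,P^2\setminus O;L)$. This group is a product of local groups, one for each $\Lambda$-orbit in $O$. The hypothesis, applied to the conjugates of $\Lambda$, shows that $\xi_0$ is zero in each factor.
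\end{proof}

\section{Klein bottles}

Let $V=\Z_2\times\Z_2$, and let $\varphi\colon G\to V$ be an epimorphism with coordinates $\alpha,\beta\in H^1(G;\F_2)$. The homomorphism $\bar\varphi(a,b)=\varphi(a)-\varphi(b)$ is defined on $Q$. Let $\omega$ generate $H^2(V;\Q/\Z)\cong\Z_2$. The quotient $V$ and the centralizers also underlie Minowa's spectral sequence calculation for quaternion groups \cite{Minowa}.

\begin{prop}\label{prop:V}
Suppose that $\varphi(C(g))$ is cyclic for every $g\in G\setminus Z$.
\begin{enumerate}[\rm(i)]
\item The classes $u=\bar\alpha\bar\beta(\bar\alpha+\bar\beta)$ and $\bar\varphi^*\omega$ vanish on $\Sigma$.
\item Suppose also that $H^1(M;\F_2)$ generates $H^*(M;\F_2)$, that all its elements vanish on $Z$, and that $\alpha^2\neq0$ in $H^2(M;\F_2)$. Then $\TC(M\#N)=2n$ for every closed connected $n$-manifold $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On the labels of a singular simplex, $\varphi$ takes at most two values. So $\Sigma$ maps equivariantly to the complete graph on $V$. The quotient of this graph by $V$ is a tripod, with nontrivial isotropy only at the three ends. Its Borel construction is therefore the wedge of the classifying spaces of the three subgroups of order two. Both classes come from $V$ and restrict to zero on these subgroups.

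(ii) The component of $u$ in $H^2(M;\F_2)\otimes H^1(M;\F_2)$ is $\alpha^2\times\beta+\beta^2\times\alpha$, which is nonzero. By duality, $uy\neq0$ on $M\times M$ for some polynomial $y$ of degree $2n-3$ in classes of degree one. These classes come from $Q$. So $uy\in H^{2n}(Q;\F_2)$ vanishes on $\Sigma$, and hence on $X_{2n-1}$ by Lemma~\ref{lem:lower}. Its pull-back under the pinch map $M\#N\to M$ vanishes on the corresponding join for $\pi_1(M\#N)$. It is nonzero on $(M\#N)^2$, since the pinch map has degree one mod $2$. This rules out \eqref{eq:f} with $d=2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Here $G=\Z^{n-1}\rtimes\langle x\rangle$, where $x$ acts by $-1$. Take $Z=\langle x^2\rangle$. By \cite{Davis},
\[
H^*(K_n;\F_2)=\F_2[R,V_1,\dots,V_{n-1}]/(R^2,\,V_i^2+RV_i),
\]
where the generators have degree one and $\ker R=\Z^{n-1}\times Z$. Take $\alpha=V_1$ and $\beta=R$. A noncentral element of $\ker R$ has centralizer $\ker R$, and an element outside $\ker R$ has cyclic centralizer. So Proposition~\ref{prop:V} applies.
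\end{proof}

Since $N_g=K_2\#N_{g-2}$, with $N_0=S^2$, this argument contains the main theorem of \cite{CV}.

\begin{rem}\label{rem:DS}
In our normalization, the bound in \cite[Theorem 3.1]{DS} would give $\TC(K_3)=5$. As we understand it, the argument uses local sections on four open sets which cover $T^2\times T^2$ and are invariant under inversion in each factor. No such cover exists. On an invariant set with a section, both $(x,y)\mapsto x-y$ and $(x,y)\mapsto x+y$ are null-homotopic. The set is then contractible in $T^4$, whereas $\cat(T^4)=4$.
\end{rem}

\section{Spherical manifolds}

Let $M$ be a $3$-manifold with $G$ finite. By \cite{Milnor,Scott} and geometrization, $G=G'\times\Z_m$, where $m$ is prime to $|G'|$ and $G'$ is one of
\[
1,\quad Q_{8k},\quad \Z_{2l+1}\rtimes\Z_{2^{k+1}},\quad Q_8\rtimes\Z_{3^k},\quad O^*,\quad I^*\qquad(k,l\geq1).
\]
The binary octahedral and icosahedral groups $O^*$ and $I^*$ lie in the unit quaternions $S^3$, and we may assume that they act on $\tM=S^3$ by left multiplication. The group $H_1(M;\Z)$ is cyclic unless $G'=Q_{8k}$.

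\begin{prop}\label{prop:sph}
If $G'=Q_{8k}$, then $\TC(M\#N)=6$ for every closed connected $3$-manifold $N$. Otherwise $\TC(M)=5$, provided that $|G|\geq3$.
\end{prop}

\begin{proof}
Let $G'=Q_{8k}$. The $2$-primary part of $H_1(M;\Z)$ is $V$, so squaring is an isomorphism $H^1(M;\F_2)\to H^2(M;\F_2)$. By duality, $H^1$ generates the cohomology ring. The center $Z$ consists of squares, and noncentral elements have cyclic centralizers. So Proposition~\ref{prop:V} applies. From now on, $G'\neq Q_{8k}$.

\emph{Upper bound.} The class $\theta(M)$ is killed by $|G|$. For a Sylow subgroup $H$, the fundamental class of $S^3/H\times S^3/H$ maps to $|G:H|^2\theta(M)$. By Lemma~\ref{lem:theta}, it suffices to show that each of these images is zero. If $H$ is cyclic, this follows from $\HH_6(H)=H_6(H;\Z)=0$.

Otherwise $H$ is $Q_8$ or $Q_{16}$, acting on $S^3$ by left multiplication. Let $H\times H$ act on another copy of $S^3$ by $(a,b)z=azb^{-1}$, so that $(x,y)\mapsto xy^{-1}$ is equivariant.

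If $H=Q_8$, all its elements of order four are conjugate in $G$. Consider the equivariant map
\[
S^3\times S^3\to S^3\times S^2,\qquad (x,y)\mapsto(xy^{-1},xix^{-1}).
\]
Each isotropy group of the target is generated by a pair of elements of equal order, so it is diagonal in $\Gamma$. The map to $X$ thus factors through a $5$-dimensional complex, and the image is zero.

If $H=Q_{16}\subset O^*$, let $\epsilon\colon O^*\to S_4\to\{\pm1\}$ be the sign. Choose $\lambda\colon S^3\to S^3$ with $\lambda(ax)=\epsilon(a)\lambda(x)$ for $a\in H$, and put
\[
F\colon S^3\times S^3\to Y=S^3\times S^3,\qquad F(x,y)=\bigl(xy^{-1},\lambda(x)\lambda(y)^{-1}\bigr).
\]
This is equivariant if $(a,b)$ acts on the last factor by $\epsilon(a)\epsilon(b)$. An isotropy group of $Y$ is the graph of a sign-preserving isomorphism between subgroups of $H$ which is induced by conjugation in $S^3$. Every such isomorphism is induced by conjugation in $O^*$, as we check case by case.
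\begin{itemize}
\item Conjugacy classes in $O^*$ are determined by real part and sign. This settles cyclic subgroups.
\item On the quaternion subgroup contained in $\ker\epsilon$, the group $O^*$ induces all automorphisms.
\item On the other quaternion subgroup, $H$ induces all eight sign-preserving automorphisms.
\item The elements of the normalizer $Q_{32}$ of $H$ which lie outside $H$ do not preserve the sign.
\end{itemize}
So the map to $X$ factors through $F$. On $H_3$, the two rows of the matrix of $F$ are multiples of $(1,-1)$. Hence $F$ has degree zero. The group $H_6(C_*(Y)\otimes_{H\times H}\Z)$ is torsion-free since $\dim Y=6$, so our class is already zero there.

\emph{Lower bound.} If $G'\neq O^*,I^*$, then $G$ retracts onto a cyclic Sylow subgroup $\Z_q$ with $q\geq3$. We argue as in \cite{FG}. Let $x,y$ generate $H^1(\Z_q;\Z_q)$ and $H^2(\Z_q;\Z_q)$. The class $\bar x\bar y^2$ vanishes on $X_4$, because $X_4$ maps equivariantly to a free $4$-dimensional $\Z_q$-complex. On the cover $S^3/\Z_q\times S^3/\Z_q$ it equals $\pm2(xy\times y-y\times xy)\neq0$. So $\TC(M)\geq5$.

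If $G'$ is $O^*$ or $I^*$, there is an isomorphism $H'\to H$ between subgroups of $G'$ isomorphic to $Q_8$ which is not induced by conjugation in $G$. Indeed, $O^*$ has two nonconjugate subgroups of this kind, and $I^*$ induces only even permutations of the three subgroups of order four in $Q_8$. The isomorphism has the form $x\mapsto zxz^{-1}$ with $z\in S^3$. Take
\[
Z=\{\pm1\},\qquad\Gamma'=\{(zxz^{-1},\pm x)\mid x\in H'\}.
\]
Then $(S^3\times S^3)/\Delta Z=SO(4)$, and $Q\cong\Z_2^3$ is conjugate to the group of diagonal matrices in $SO(4)$. The quotient $SO(4)/Q$ is the real flag manifold. The map $H^*(Q;\F_2)\to H^*(SO(4)/Q;\F_2)$ is onto \cite{Borel}, and it kills the class $w_2$ of the standard representation.

The element $-1\in Q$ fixes no point of $X$. A subgroup of order four not containing $-1$ is the graph of our isomorphism, altered by an inner automorphism of $H'$. So it fixes no point either. Each nontrivial isotropy group is therefore generated by an involution $t\neq-1$, and $w_2$ is nonzero on $\langle t\rangle$.

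Put $Y=X_4$, and use $\F_2$ coefficients. The singular set of $Y$ is the disjoint union of the $Y^t$. Writing $Q=\langle t\rangle\times Q'$, we have $H^*_Q(Y^t)=H^*(Y^t/Q')[\tau]$ with $\deg\tau=1$, and $w_2$ is a monic quadratic polynomial in $\tau$. Since $\dim Y^t\leq4$, division with remainder gives $H^6_Q(Y^t)=w_2H^4_Q(Y^t)$. Restriction from $Y$ to its singular set is onto in degree $4$ and bijective in degree $6$. Hence $H^6_Q(Y)=w_2H^4_Q(Y)$. If $\TC(M)\leq4$, then \eqref{eq:f} factors the surjection $H^6(Q)\to H^6(SO(4)/Q)\neq0$ through this group. This is impossible, since $w_2$ maps to zero.
\end{proof}

\section{Groups acting on trees}

Say that an action of $G$ on a tree $T$, without inversions, has \emph{cyclic type} if every hyperbolic element has infinite cyclic centralizer. Actions with trivial edge groups have cyclic type. We apply Lemma~\ref{lem:local} with $Z=1$ and $P=T$.

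\begin{lem}\label{lem:tree}
For an action of cyclic type, each group $\Lambda\cap\Gamma_o$ in Lemma~\ref{lem:local} is trivial or is generated by a pair of involutions.
\end{lem}

\begin{proof}
For $\sigma$ in $U$, the finitely generated group $D_\sigma$ contains a hyperbolic element $c$ \cite{Serre}. Every nontrivial element of $H=C(c)$ is hyperbolic and has centralizer $H$. Since $D_\sigma$ centralizes such an element, $D_\sigma\subset H$. The coset $Hg$ containing the labels is thus constant on components of $U$. For $(a,b)\in\Lambda$ we get $a\in N_G(H)$ and $gbg^{-1}\in Ha$. If $(a,b)$ fixes $o$ and $a\in H$, then $a$ and $gbg^{-1}$ are elliptic elements of $H$, so they are trivial. Finally, $H$ has index at most two in $N_G(H)$.
\end{proof}

Since $\dim T^2=2$, in degrees $k\geq3$ the hypothesis of Lemma~\ref{lem:local} need only be checked on pairs of involutions.

Let $q$ be an interior point of an edge lying on the axis of a hyperbolic element. Recording the signed crossings of $Gq$ by the segments $[x,gx]$ gives a class
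\begin{equation}\label{eq:t}
t_q\in H^1_G(T,T\setminus Gq;\Bbbk[Gq]).
\end{equation}
The number of crossings is unbounded, so the image of $t_q$ in $H^1(G;\Bbbk[Gq])$ is nonzero.

\begin{prop}\label{prop:tree}
If $M$ is aspherical and $G$ has an action of cyclic type with a hyperbolic element, then $\TC(M)=2n$.
\end{prop}

\begin{proof}
Choose distinct points $q,q'$ on one such edge, and take $\Bbbk=\F_2$. By duality, some multiples $t_qy$ and $t_{q'}y'$ represent the top class of $M$. Since $G$ is torsion-free, Lemmas~\ref{lem:tree}, \ref{lem:local} and \ref{lem:lower} apply to the local class $t_qy\times t_{q'}y'$.
\end{proof}

\section{Aspherical $3$-manifolds}

\begin{prop}\label{prop:asph}
Theorem~\ref{thm:3} holds for aspherical $3$-manifolds.
\end{prop}

For an admissible action, each nonempty set $M^{\Z_p}$ is a single orbit, or a surface along which the isotropy group is exactly $\Z_2$. So all fixed sets are connected or empty, and Lemma~\ref{lem:upper} gives $\TC(M)\leq5$. We now go through the cases provided by geometrization.

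\subsection{Manifolds which are not Seifert fibred}
If $M$ is hyperbolic, then $\TC(M)=6$ by \cite{Dr3}. This also follows from Lemmas~\ref{lem:graph} and \ref{lem:lower}, with the partition by maximal cyclic subgroups.

If $M$ is a Sol manifold, then $G$ acts on a line with kernel $\Z^2$. Hyperbolic elements act on this kernel by Anosov matrices, so they have virtually cyclic centralizers. If $M$ is not geometric, then $G$ acts on the JSJ tree of the orientation cover. The orientation-preserving subgroup acts acylindrically \cite[Lemma 2.4]{WZ}, and the same conclusion holds. Torsion-free virtually cyclic groups are cyclic. In both cases, after subdividing, Proposition~\ref{prop:tree} gives $\TC(M)=6$.

\subsection{Seifert manifolds}
Suppose that $M$ has geometry $\mathbb H^2\times\R$, $\widetilde{SL}_2$ or Nil, or is one of the four orientable flat manifolds with nontrivial cyclic holonomy. Then $\tM$ fibres $G$-equivariantly by lines over a hyperbolic or Euclidean plane $P$ \cite{Scott}. In the flat case we take the lines parallel to the axis of the holonomy. The kernel of the action on $P$ is an infinite cyclic group $\langle h\rangle$, and $\pi=G/\langle h\rangle$ acts properly and cocompactly. Let $\chi\in H^1(G;\F_2)$ record the action of $G$ on $\langle h\rangle$. If $P$ is Euclidean, then $M$ is orientable and $\chi$ is the orientation character of $\pi$.

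\subsubsection{The case $\chi\neq0$}
Here $M$ is not flat. Take $Z=1$. Let $\sigma$ be a singular simplex outside $X[\ker\chi]$, and choose $d\in D_\sigma$ which inverts $h$. Then $C(d)\cap\langle h\rangle=1$. So $C(d)$ embeds in $\pi$, and $d$ acts on $P$ as a hyperbolic isometry or a glide reflection. It follows that $C(D_\sigma)\subset C(d)$ is an infinite cyclic group $\langle c\rangle$, with $c$ of infinite order in $\pi$.

The commensurator of $\langle c\rangle$ has infinite index in $G$. If $P$ is hyperbolic, this is because it preserves the axis of $c$. In the Nil case, it meets a Heisenberg subgroup of finite index in the centralizer of a noncentral element. So it has cohomological dimension at most two \cite{Strebel}.

The commensurability class of $\Gamma_\sigma$ is constant on each component of $\Sigma\setminus X[\ker\chi]$. The stabilizer of a component therefore lies in a product of two such commensurators, and every class of degree five vanishes on $\Sigma\setminus X[\ker\chi]$. Choose $y\in H^5(\Gamma;\F_2)$ with $\bar\chi y\neq0$. This product vanishes on $\Sigma$, so $\TC(M)=6$.

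\subsubsection{The case $\chi=0$}
Take $Z=\langle h\rangle$. Translation along the lines defines a circle action on $M$. Point stabilizers in $G$ act freely on a line, so those in $\pi$ are cyclic. In particular, no rotation center lies on a mirror.

If $P$ is hyperbolic and $\ell$ is the axis of an element of infinite order, let $H_\ell\subset G$ be the subgroup preserving $\ell$ and its orientation. Mirrors are such axes. The groups $H_\ell$ and the stabilizers of the rotation centers form a partition: modulo $Z$ they intersect trivially, and they contain the centralizer of every nontrivial element of $\pi$.

\emph{Suppose that the action is not admissible.} Choose $q,q'\in P$ over different components of some $M^{\Z_p}$. Their stabilizers are $\langle r\rangle$ and $\langle r'\rangle$, where $r^m=r'^{m'}=h$ and $p$ divides $m$ and $m'$. Reducing exponents mod $p$ gives an epimorphism
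\[
Q_o=(\langle r\rangle\times\langle r'\rangle)/\Delta Z\longrightarrow\Z_p\times\Z_p .
\]
The Thom isomorphism identifies $H^6_{Q_o}(P^2,P^2\setminus o;(\Q/\Z)^w)$ with $H^2(Q_o;\Q/\Z)$. Let $\xi_0$ correspond to the pull-back of a generator of $H^2(\Z_p\times\Z_p;\Q/\Z)\cong\Z_p$. The value of $\xi$ on $[M\times M]$ is the value of this generator on the torus formed by the orbits over $q$ and $q'$. It is nonzero, since $H_2(\Z^2)\to H_2(\Z_p^2)$ is onto.

Cyclic groups have no second cohomology with coefficients in $\Q/\Z$. To conclude that $\TC(M)=6$ from Lemmas~\ref{lem:local} and \ref{lem:lower}, it is therefore enough to show that no group $S=\Lambda\cap Q_o$ maps onto $\Z_p\times\Z_p$. For $\sigma$ in $U$, the image of $D_\sigma$ in $\pi$ is infinite and centralizes a nontrivial element.

If $P$ is Euclidean, $D_\sigma$ thus acts by translations. The labels in a component of $U$ then have a common linear part, so the two coordinates of an element of $\Lambda$ have the same linear part. Hence $S$ has cyclic image in $\langle r\rangle/Z\times\langle r'\rangle/Z$, and so also in $\Z_p\times\Z_p$.

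If $P$ is hyperbolic, the labels in a component lie in one coset $H_\ell g$. For $(a,b)\in\Lambda$, the elements $a$ and $b$ preserve $\ell$ and $g^{-1}\ell$ respectively, and they both preserve or both reverse the orientations of these lines. Suppose that $S$ maps onto $\Z_p\times\Z_p$, and take $(r^i,r'^j)\in S$ with $(i,j)\equiv(1,0)$ mod $p$. An isometry of finite order preserving a line has order at most two. So $p=2$ and $4\nmid m$, and by symmetry $4\nmid m'$. Then $r'^j$ has odd order in $\pi$, so it acts trivially. Therefore $r^i$ preserves the orientation of $\ell$, and it is the reflection in $\ell$. By symmetry, a power of $r'$ is the reflection in $g^{-1}\ell$. But then $q$ and $q'$ lie over the same component of $M^{\Z_2}$, a contradiction.

\emph{Suppose that the action is admissible.} We show that $\TC(M)\geq5$. Each of the Euclidean orbifolds $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ has two cone points whose orders have a common factor. So either $P$ is hyperbolic, or $\pi=\Z^2$ and $M$ is a Heisenberg manifold. In the latter case, the preimages of the maximal cyclic subgroups of $\pi$ form a partition.

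In both cases $Q_0$ has rational cohomological dimension three. The group $Q_H$ is an extension of $N_G(H)/Z$ by $H$, so its dimension is at most four. By Lemma~\ref{lem:graph}, every class in $H^5(Q;\Q[Q])$ vanishes on $\Sigma$. Now $Q$ acts properly and cocompactly on $(\tM\times\tM)/\R\cong\R^5$. So $H^*(Q;\Q[Q])$ is a copy of $\Q$ in degree five. It injects into $H^5(\Gamma;\Q[Q])$ by the spectral sequence of the extension, and Lemma~\ref{lem:lower} applies.

\subsection{The remaining flat manifolds}
These are $T^3$, the Hantzsche--Wendt manifold, and $B_1,\dots,B_4$ \cite{Wolf}. We have $\TC(T^3)=3$ by \cite{Far}.

\subsubsection{The Hantzsche--Wendt manifold}
The holonomy $\varphi\colon G\to V$ fixes no nonzero vector, and the square of a nontrivial element is a nonzero translation. So Proposition~\ref{prop:V}(i) applies with $Z=1$. Choose $g,g'$ whose images generate $V$. Then $\bar\varphi^*\omega$ is nonzero on the torus with group $\langle g\rangle\times\langle g'\rangle$. Multiplying by the Poincar\'e dual of this torus gives $\TC(M)=6$.

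\subsubsection{The manifolds $B_1$ and $B_2$}
The manifold $B_1=K_2\times S^1$ has a free circle action, so $\TC(B_1)\leq5$. Let $Z$ be the center and let $t$ generate $H^1(S^1;\F_2)$. Pull back the class $uy$ of degree four constructed for $K_2$. By Proposition~\ref{prop:V}(i), the nonzero class $uy\,\bar t$ vanishes on $\Sigma$. So $\TC(B_1)=5$.

The manifold $B_2$ is obtained from $T^2\times[0,1]$ by dividing the two ends by distinct translations of order two. The action of $T^2$ has connected fixed sets, so $\TC(B_2)\leq4$ by Lemma~\ref{lem:upper}. Let $\chi$ be the holonomy character, and let $g$ be a nonzero translation inverted by the holonomy. Take $Z=1$ and $\Gamma'=G\times\langle g\rangle$. Then $\Sigma\subset X[\ker\chi]$, and $\bar\chi\neq0$ on $\Gamma'$. Duality on $B_2\times S^1$ and Lemma~\ref{lem:lower} give $\TC(B_2)=4$.

\subsubsection{The manifolds $B_3$ and $B_4$}
Their groups are generated by the unit translations $e_1,e_2,e_3$ of $\R^3$ together with
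\[
\rho(x,y,z)=(x+\tfrac12,-y,-z),\qquad\gamma(x,y,z)=(x,y+\tfrac12,\delta-z),
\]
where $\delta=0$ for $B_3$ and $\delta=\frac12$ for $B_4$. The center is generated by $e_1=\rho^2$. Let $\chi_y,\chi_z\in H^1(G;\F_2)$ record the reversal of the $y$ and $z$ directions.

For $B_3$, take $Z=\langle e_1\rangle$, $\alpha=\chi_z$ and $\beta=\chi_y$. An element commuting with a member of $\gamma\Z^3$ preserves the $y$ direction. So an element commuting with members of both $\gamma\Z^3$ and $\rho\Z^3$ is a translation fixed by $\rho$, and is central. Thus the hypothesis on centralizers in Proposition~\ref{prop:V} holds. Also, $B_3$ is a circle bundle with a section over the Klein bottle with group $\langle\rho,\gamma\rangle$. By the Leray--Hirsch theorem, its mod $2$ cohomology is generated in degree one and $\alpha^2\neq0$. Hence $\TC(B_3)=6$.

For $B_4$, first take $Z=1$ and $\Gamma'=G\times H$, where $H$ is the normal Klein bottle subgroup $\langle\gamma,e_3\rangle$. The square of a nontrivial element of $H$ is a nonzero translation in the $yz$-plane. So $\Sigma\subset X[\ker\chi_y]\cup X[\ker\chi_z]$, and $\bar\chi_y\bar\chi_z$ vanishes on $\Sigma$. On $\Gamma'$, this class has the nonzero component $\chi_y\times\chi_z$. Duality on $B_4\times K_2$ gives $\TC(B_4)\geq5$. The next lemma completes the proof of Proposition~\ref{prop:asph}.

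\begin{lem}
We have $\theta(B_4)=0$.
\end{lem}

\begin{proof}
Take $Z=\langle e_1\rangle$ and $\Gamma'=\Gamma$. Then $\theta$ factors through $H_6(Q;\Z^w)$. The group $Q$ acts properly on $\R\times\R^2\times\R^2$, where the first coordinate is $x-x'$. Elements of $\rho\Z^3$ act on $\R^2$ by half-turns about the points of $\frac12\Z^2$. These centers form two $G$-orbits, distinguished by the parity of $2y+2z$, which we call types $1$ and $2$.

The points with nontrivial isotropy form the lines $\R\times\{(q,q')\}$, with $q,q'$ centers. There are four orbits of lines, with stabilizers $S_{ij}\cong\Z\times\Z_2$ indexed by the types. Each $S_{ij}$ is the centralizer of its involution, translates its line by $\frac12\Z$, and lies in $\ker w$. Since the space has dimension five,
\[
H_6(Q;\Z^w)=\bigoplus_{i,j}H_6(S_{ij};\Z)\cong\Z_2^4 .
\]
Let $\beta_{ij}$ be the generators. We have $\theta(\beta_{ii})=0$, because this class comes from $\HH_6(\Z)=0$. Exchanging the factors of $M\times M$ shows that $\beta_{12}$ and $\beta_{21}$ have the same coefficient in $[M\times M]$. It remains to prove that $\theta(\beta_{12})=\theta(\beta_{21})$.

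The translations $t_y$ by $(0,\frac12,0)$ and $t_z$ by $(0,0,\frac12)$ normalize $G$. Put
\[
\Lambda_y=\{(g,t_ygt_y^{-1})\mid g\in G\}/\Delta Z,\qquad\Lambda_z=\{(g,t_zgt_z^{-1})\mid g\in G\}/\Delta Z .
\]
Let $A_y\subset\Lambda_y$ be generated by $(\rho,e_2\rho)$ and $(e_2,e_2)$, and let $A_z\subset\Lambda_z$ be generated by $(\rho,e_3\rho)$ and $(e_3,e_3)$. Conjugation by $(1,e_2^{-1}\gamma)$ sends the generators of $A_y$ to $(\rho,e_3\rho)$ and $(e_2,e_2)$, which lie in $\Lambda_z$. Conjugation by $(1,e_2\rho\gamma)$ sends those of $A_z$ to $(\rho,e_2\rho)$ and $(e_3,e_3)$, which lie in $\Lambda_y$.

This defines a circle of groups with vertex groups $\Lambda_y,\Lambda_z$ and edge groups $A_y,A_z$, and a homomorphism from its fundamental group $\Pi$ to $Q$. The character $w$ is trivial on $\Pi$. An element going once around the circle translates $x-x'$ by $\pm\frac12$.

Evaluate $\chi_y$ on the first coordinate of $\Lambda_y$, and $\chi_z$ on the first coordinate of $\Lambda_z$. These characters agree on the edge groups, so they extend to $\epsilon\colon\Pi\to\Z_2$. Their kernels are diagonal, since $t_y$ commutes with $\ker\chi_y$ and $t_z$ commutes with $\ker\chi_z$. Let $T$ be the Bass--Serre tree, and let $\Pi$ act on $S^\infty$ through $\epsilon$. Then $T\times S^\infty$ maps equivariantly to $X$, and its quotient by $\Pi$ is a $K(\Z\times\Z_2,1)$. So, on $H_6(\Pi;\Z)$, the map $\theta$ factors through $H_6(\Z\times\Z_2;\Z)\cong\Z_2$.

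Fix $(i,j)=(1,2)$ or $(2,1)$. Each edge group contains an involution of type $(i,j)$, and within each vertex group all involutions of this type are conjugate. Hence such an involution commutes with an element of $\Pi$ going once around the circle. The subgroup they generate maps isomorphically to a conjugate of $S_{ij}$, and also to $\Z\times\Z_2$. So $\theta(\beta_{12})$ and $\theta(\beta_{21})$ are both the image of the generator of $H_6(\Z\times\Z_2;\Z)$.
\end{proof}

\section{Topological complexity of the remaining $3$-manifolds}

An irreducible $3$-manifold is spherical, is aspherical, or contains a two-sided projective plane. We use Epstein's theorem \cite{Epstein}, \cite[Chapter 9]{Hempel} in the form it takes after the Poincar\'e conjecture: the only closed irreducible $3$-manifold whose group contains $\Z\times\Z_2$ is $\R P^2\times S^1$. In this section $n=3$ and $Z=1$.

Let $M_i$ be a summand of $M$ which is spherical, aspherical or $\R P^2\times S^1$, and let $G_i$ be its group. The image of $[M_i]$ in $H_3(G_i;\Z^w)$ is killed by the order of $M_i$. If a prime $p$ divides this order, there is a class $\mu_i\in H^3(G_i;\F_p^w)$ which is nonzero on $[M_i]$. When $G_i$ is infinite, we can choose $\mu_i$ to vanish on finite subgroups. Suppose that $G_i$ is the stabilizer of a vertex $q_i$ in a tree $T$ with trivial edge groups. Then $H^3_G(T,T\setminus Gq_i;\F_p^w)=H^3(G_i;\F_p^w)$, so $\mu_i$ defines a local class which is nonzero on $[M]$.

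For the topological complexity of free products of groups, compare \cite{DrS}.

\begin{prop}\label{prop:six}
We have $\TC(M)=6$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item an irreducible summand other than $\R P^2\times S^1$ contains a two-sided projective plane;
\item a prime $p$ divides the orders of two irreducible summands $M_1,M_2$;
\item a prime summand has $\TC=6$, and is spherical or aspherical.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $T$ be the tree dual to the projective plane. Its edge groups are generated by orientation-reversing involutions. By Epstein's theorem, these commute with no element of infinite order. So the action has cyclic type. For $q$ inside an edge, $H^3_G(T,T\setminus Gq;\F_2)=H^2(\Z_2;\F_2)$, and the generator is nonzero on $[M]$. Take the cross product of these generators for two points $q,q'$ of one edge, and pass to the coefficients $(\Q/\Z)^w$. The result is still nonzero on $M\times M$. The local group of degree six for a pair of involutions is $H^4(\Z_2;\Q/\Z)=0$. So Lemmas~\ref{lem:tree}, \ref{lem:local} and \ref{lem:lower} apply.

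(ii) We may assume that (i) does not hold. Use a tree with trivial edge groups in which $G_1$ and $G_2$ are vertex groups. Take the local class $\mu_1\times\mu_2$, again with coefficients $(\Q/\Z)^w$. A group $S$ generated by a pair of involutions acts freely on the link of $o$, which is a graph. So its local group of degree six is $H^6(S;(\Q/\Z)^w)$. If $G_1$ and $G_2$ are finite, then $w$ is trivial on $S$ and this group is zero. Otherwise one of the $\mu_i$ restricts to zero. The same three lemmas apply.

(iii) The spherical case is in Proposition~\ref{prop:sph}. Suppose that the summand $M_1$ is aspherical. By (ii), we may assume that $G=G_1*F$ with $F$ free. Take the class given by Lemma~\ref{lem:theta} for $M_1$. It extends to $\xi\in H^6(\Gamma;(\Q/\Z)^w)$, since $B\Gamma$ is $6$-dimensional, and $\xi$ is nonzero on $M\times M$.

The conjugates of $G_1$, and the maximal cyclic subgroups not contained in them, form a partition $\PP$. Its members are self-normalizing. The complex $\Sigma_\PP\cap X_5$ is the union of the translates of the complexes $X(H)\cap X_5$, glued along the simplices $X(\{g\})\cap X_5$. The groups $G$ and $H$ have cohomological dimension at most three. So the Mayer--Vietoris sequence embeds $H^6_\Gamma(\Sigma_\PP\cap X_5)$ in the product of the groups $H^6_{H\times H}(X(H)\cap X_5)$. The class $\xi$ is zero in the factor for $G_1$ by construction. It is zero in the others because $H^6(\Z^2)=0$. Lemma~\ref{lem:lower} applies.
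\end{proof}

For the remaining lower bounds we need the second homotopy group. Let $\Bbbk$ be a finite field, and put $J=H_2(\tM;\Bbbk)$. If $\langle c\rangle\subset G$ is infinite and has infinite index, then $H_3(\tM/\langle c\rangle;\Bbbk)=0$. The Wang sequence then gives
\begin{equation}\label{eq:wang}
J^{c}=0 .
\end{equation}

\begin{lem}\label{lem:sphere}
Let $\Sigma'\supset\Sigma$ be a $\Gamma$-subcomplex of $X$ such that $J^{D_\sigma}=0$ for every $\sigma$ outside $\Sigma'$. Let $\xi\in H^j(\Gamma;L)$ vanish on $\Sigma'$. Let $y_1,\dots,y_r$ be classes of degree two, with coefficients in $\Bbbk G$-modules, each pulled back from a factor of $M\times M$. If $\xi y_1\cdots y_r\neq0$ on $M\times M$, then $\TC(M)\geq j+r$.
\end{lem}

\begin{proof}
Suppose that \eqref{eq:f} exists with $d=j+r-1$. Cover $X$ by the open stars of the vertices of its barycentric subdivision. Those belonging to simplices of $\Sigma'$, or to simplices of dimension less than $j$, determine through $f$ an open set of $M\times M$. On this set $\xi$ is zero, by Lemma~\ref{lem:lower}.

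For $j\leq k\leq d$, the stars belonging to the other $k$-simplices determine an open set $W_k$. It is a disjoint union of sets which lift homeomorphically to $\tM\times\tM$, since these simplices are nonsingular. Let $W$ be such a lift, lying over the star belonging to $\sigma$. By the property stated after \eqref{eq:f}, the first projection $W\to\tM$ is homotopic to its composite with any element of $D_\sigma$. So the image of $H_2(W;\Bbbk)$ lies in $J^{D_\sigma}=0$. The second projection is homotopic to a translate of the first, so it is also zero on $H_2$. Hence every $y_i$ is zero on every $W_k$. There are $r$ sets $W_k$, so the product is zero.
\end{proof}

\begin{prop}\label{prop:sum}
Suppose that $M$ is not prime and is not covered by Proposition~\ref{prop:six}. Then $\TC(M)=5$ if $M$ has an irreducible summand, and $\TC(M)=4$ otherwise.
\end{prop}

\begin{proof}
Suppose that there is an irreducible summand $M_1$. In $H_3(G;\Z^w)$, the class $[M]$ is the sum of the classes $[M_i]$ of the irreducible summands. For $i\neq j$, the class $[M_i]\times[M_j]$ is killed by two coprime integers, so it is zero. Each $\theta(M_i)$ is zero by Lemma~\ref{lem:theta}; for $\R P^2\times S^1$, this uses $\TC(\R P^2\times S^1)\leq\TC(\R P^2)+1=4$. Hence $\theta(M)=0$ and $\TC(M)\leq5$.

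For the lower bound, let $T$ be the tree of a splitting $G=G_1*G'$. Let $p$ divide the order of $M_1$, and put $\Bbbk=\F_p$. Take $t_{q'}$ as in \eqref{eq:t}. The stabilizer of $q'$ is trivial, so no pair of involutions fixes $(q_1,q')$. By Lemmas~\ref{lem:tree} and \ref{lem:local}, the class $\xi=\mu_1\times t_{q'}$ of degree four vanishes on $\Sigma'=\Xe\cup\Sigma$. For $\sigma$ outside $\Sigma'$, the group $D_\sigma$ contains a hyperbolic element $c$. The case $G=\Z_2*\Z_2$ is excluded by Proposition~\ref{prop:six}(ii), so $\langle c\rangle$ has infinite index and \eqref{eq:wang} holds. Choose a class $y$ of degree two on $M$ with $t_{q'}y\neq0$. Then $\xi\cdot(1\times y)\neq0$, and Lemma~\ref{lem:sphere} gives $\TC(M)\geq5$.

Now suppose that all summands are $S^2$-bundles, so that $G$ is free of rank at least two. Then $\cat(M)=2$ \cite{GG}, and $\TC(M)\leq4$. Put $\Bbbk=\F_2$. The spectral sequence of the universal cover gives $H_1(G;J)\cong H_3(M;\F_2)\neq0$. So there are classes $x\in H^1(G;J^*)$ and $y\in H^2(M;J)$ with $xy\neq0$ in $H^3(M;\F_2)$. Regard $\xi=x\times x$ as a class with coefficients in $L=(J\otimes J)^*$. Then $\xi\cdot(y\times1)(1\times y)\neq0$.

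Use the partition $\PP$ by maximal cyclic subgroups $H=\langle c\rangle$. A nonzero element of $J\otimes J$ fixed by $(c,c)$ would give a nonzero finite $c$-invariant subspace of $J$. A power of $c$ would fix it pointwise, contrary to \eqref{eq:wang}. So $(J\otimes J)^{\Delta H}=0$. The groups $H^2(H\times H;L)$ and $H^1(\Delta H;L)$ are dual to $(J\otimes J)^{H\times H}$ and $(J\otimes J)^{\Delta H}$, so they are zero. Also $H^2(G;L)=0$. By Lemma~\ref{lem:graph}, $\xi$ vanishes on $\Sigma_\PP$. Lemma~\ref{lem:sphere} and \eqref{eq:wang} now give $\TC(M)\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Propositions~\ref{prop:sph}, \ref{prop:asph}, \ref{prop:six} and \ref{prop:sum} leave only five manifolds. For $S^3$, $\R P^3$, $S^2\times S^1$ and $\R P^2\times S^1$, the values $1$, $3$, $3$ and $4$ follow from the known values for spheres and projective spaces, the product inequality, and zero-divisor cup-lengths \cite{Far,FTY}.

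The last is $M=S^2\tw S^1=(S^2\times S^1)/\!\pm1$, for which $\TC(M)\geq\cat(M)=2$. The group $SO(3)\times S^1$ acts on $M$, and the orbit space of $M\times M$ has dimension two. Represent two points of $M$ by $(x,z)$ and $(x',z')$ with $x'\neq-x$. Their common stabilizer consists of the pairs $(g,\varepsilon)$ with $\varepsilon=\pm1$, $gx=\varepsilon x$ and $gx'=\varepsilon x'$. It fixes the path in $M$ given by the shortest arc from $x$ to $x'$ together with any arc from $z$ to $z'$. Lemma~\ref{lem:upper} gives $\TC(M)=2$.
\end{proof}

\end{document}
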